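\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{plain}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\numberwithin{equation}{section}

\newcommand{\e}{\ddot e}
\newcommand{\f}{\ddot f}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Ps}{\mathrm{P}}

\begin{document}

\title[Hypoplactic monoids of the classical types]{Hypoplactic monoids of the classical types: from quasi-crystal isomorphisms to linear extensions of posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cain and Malheiro showed that two words have the same quasi-ribbon tableau exactly when they occupy the same position in isomorphic components of a quasi-crystal graph. The graph, and with it the hypoplactic monoid, has since been defined for every root system. This paper supplies the combinatorial side of the theorem in types $B_n$, $C_n$, and $D_n$, for all ranks and all words. The quasi-ribbon tableau is replaced by a symbol built on a poset, which is given by three explicit rules and whose linear extensions describe the hypoplactic class. In each rank, the symbol can be computed and the word problem solved in linear time. The description is applied to obtain defining relations, to find the size of every class, and to show that all three monoids have growth rate exactly $n-1$.
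\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The hypoplactic monoid of Krob \& Thibon \cite{KT} and Novelli \cite{Nov} plays for quasi-symmetric functions the part that the plactic monoid plays for symmetric functions. It can be defined by relations, or by identifying words with the same quasi-ribbon tableau. The main theorem of Cain \& Malheiro \cite[\S~6]{CM} adds a third definition: two words have the same quasi-ribbon tableau if and only if an isomorphism between components of the quasi-crystal graph carries one to the other. The structure of this graph, which belongs to type $A$, is now well understood \cite{CMRR1,CMRR2}.

For the plactic monoid, the corresponding equivalence holds in all the classical types, by work of Kashiwara \& Nakashima \cite{KN} and Lecouvey \cite{Lec1,Lec2}. For the hypoplactic monoid, Cain, Guilherme \& Malheiro \cite{CGM} extended the quasi-crystal graph to arbitrary root systems and proved that isomorphisms between its components still define a congruence; see also \cite{Gui}. In type $C_n$, they characterized highest-weight and isolated words, proved that the monoid is not finitely presented, and found a free submonoid of rank $2$ when $n\geq3$. They also analysed type $C_2$ in detail, and no novelty is claimed here for that case. However, there appears to be no combinatorial description of the congruence in type $C_n$ for general $n$, or in the orthogonal types.

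Two features distinguish these types from type $A$. The weight of a word no longer determines which letters it contains, so isomorphisms need not preserve letters. On the other hand, barred and unbarred letters obstruct each other, so a component may record much more about the order of letters than a quasi-ribbon tableau does. This paper determines exactly what is lost and what is recorded. Its main result, Theorem~\ref{thm:main}, shows that in types $B_n$, $C_n$, and $D_n$ the following conditions on words $u$ and $v$ are equivalent:
\begin{itemize}
\item[H1.] \textit{Relations}: once the letters that can never move have been collected into a standard suffix, $u$ and $v$ are connected by elementary moves, each changing two consecutive letters.
\item[H2.] \textit{Symbols}: $\Ps(u)=\Ps(v)$, where the principal part of $\Ps(w)$ is a labelled poset $\Pi(w)$ obtained by adding relations to a union of ribbon posets.
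\item[H3.] \textit{Quasi-crystals}: some isomorphism between components of the quasi-crystal graph sends $u$ to $v$.
\end{itemize}
The added relations are listed in Theorem~\ref{thm:rules}. For a word of length $m$, the symbol can be computed in time $O(n^2m)+16^n n^{O(1)}$, whereas a component in type $C_n$ may have $\binom{m+2n-1}{2n-1}$ vertices. The term $16^n$ comes from a search whose size is bounded independently of $m$. For words over $\{1,\ldots,n\}$ the search is replaced by a closed description; whether it can always be avoided is left open.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:blocks} shows that a component can be explored by moving whole blocks of equal letters. Section~\ref{sec:poset} defines the poset and describes the classes of highest-weight words, and Section~\ref{sec:main} deduces the main theorem. Section~\ref{sec:computing} makes the poset explicit. Section~\ref{sec:applications} treats sizes of classes, unbarred words, and growth.

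\section{Preliminaries and notation}
\label{sec:prelim}

\subsection{The quasi-crystal graph}

Fix a type $B_n$ or $C_n$ with $n\geq2$, or $D_n$ with $n\geq3$. The alphabet is
\[
1<2<\cdots<n<0<\ov n<\cdots<\ov2<\ov1,
\]
where $0$ is present only in type $B_n$. The \emph{sign} of a letter other than $0$ is `barred' or `unbarred'. The \emph{weight} of a word $w$ is $(|w|_j-|w|_{\ov j})_{1\leq j\leq n}$. Let $[x]_w$, or just $[x]$, be the set of positions of $w$ carrying the letter $x$; if non-empty, it is a \emph{block}. Define $[K]$ similarly for a set $K$ of letters. For sets of positions, $S<T$ means that $s<t$ for all $s\in S$ and $t\in T$.

Each \emph{label} $i\in\{1,\ldots,n\}$ has one or two \emph{chains} of arrows:
\[
\begin{array}{ll}
i\to i+1\ \text{ and }\ \ov{i+1}\to\ov i & \text{if $i<n$;}\\
n\to0\to\ov n & \text{if $i=n$, in type $B_n$;}\\
n\to\ov n & \text{if $i=n$, in type $C_n$;}\\
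n-1\to\ov n\ \text{ and }\ n\to\ov{n-1} & \text{if $i=n$, in type $D_n$.}
\end{array}
\]
The label $i$ \emph{touches} the letters in its chains. In each arrow $x\to y$, the letter $x$ is an \emph{$i$-tail} and $y$ is an \emph{$i$-head}. The label $i$ is \emph{active} at $w$ if $w$ has no $i$-head strictly to the left of an $i$-tail. In this case, $\f_i(w)$ is obtained by moving the rightmost $i$-tail forwards along its arrow, and $\e_i(w)$ by moving the leftmost $i$-head backwards. An operator is undefined if $i$ is inactive or the required letter does not exist.

The \emph{quasi-crystal graph} has the words as vertices, an edge labelled $i$ from $w$ to $\f_i(w)$, and a loop labelled $i$ wherever $i$ is inactive. Let $\Gamma(w)$ be the component of $w$. Write $u\sim v$ if a weight-preserving labelled digraph isomorphism $\Gamma(u)\to\Gamma(v)$ sends $u$ to $v$. This relation is a congruence \cite[\S~7]{CGM}, and the quotient is the \emph{hypoplactic monoid} of the given type. (The left--right convention is that of \cite{CM}; reversing words gives that of \cite{CGM}.) A word is \emph{highest-weight} if no $\e_i$ is defined on it.

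If $i$ is active at $w$, the words obtained from $w$ by powers of $\e_i$ and $\f_i$ form its \emph{$i$-string}. They are the words at which $i$ is active, which have the same set $[K]$ as $w$ for each $i$-chain $K$, and which coincide with $w$ elsewhere. The \emph{ends} of the string are its \emph{first} word, which has no $i$-heads, and its \emph{last} word, which has no $i$-tails. If $i$ has two chains $K,K'$, then the tails occupy an initial segment of $[K]\cup[K']$, and the number of tails minus the number of heads is determined by the weight.

\subsection{Levels}

For $1\leq j\leq n$, the set $\{j,\ov j\}$ is \emph{level $j$}. In a given word, it has one of four \emph{states}. It is \emph{pure} if at most one of its letters occurs; this includes \emph{empty} levels. If both occur, it is \emph{rising} if $[j]<[\ov j]$, \emph{falling} if $[\ov j]<[j]$, and \emph{tangled} otherwise. In type $D_n$, let $\tau$ exchange the letters $n$ and $\ov n$; it exchanges the roles of the labels $n-1$ and $n$. The definition of activity can be restated as follows.

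\begin{lemma}
\label{lem:active}
The label $i$ is active if and only if $[x]<[y]$ for each of its arrows $x\to y$ and the relevant condition below holds:
\begin{enumerate}
\item for $i<n$, level $i$ is pure or rising, and level $i+1$ is pure or falling;
\item for $i=n$ in types $B_n$ and $C_n$, level $n$ is pure or rising, and $0$ occurs at most once;
\item for $i=n$ in type $D_n$, levels $n-1$ and $n$ are pure or rising. \qed
\end{enumerate}
\end{lemma}

Distinct labels \emph{overlap} if they touch a common level. They are \emph{adjacent} if they touch exactly one common level, the \emph{shared} level. In the shared level, the head of either label is the tail of the other. Hence this level is pure when both labels are active.

The only other overlapping labels are the \emph{twins} $n-1$ and $n$ in type $D_n$. The chains of one twin are the set of tails and the set of heads of the other. Thus the activity of either twin is constant along the strings of the other.

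\subsection{Live letters and runs}

A label is \emph{live} for $w$ if it is active somewhere in $\Gamma(w)$. A letter or level is \emph{live} if a live label touches it. Anything that is not live is \emph{dead}. Dead letters keep their positions throughout $\Gamma(w)$; the other positions are called \emph{cells}. Along any path, a level stays unchanged until some label touching it is active. So a live level is never tangled, and similarly a live letter $0$ occurs at most once.

A \emph{track} is a maximal interval $x_1<\cdots<x_r$ of live letters. Its \emph{list} consists of $[x_1]$ in increasing order, then $[x_2]$ in increasing order, and so on. There is one exception: in type $D_n$, if level $n$ is rising, then $[\ov n]$ is listed before $[n]$. Thus $\tau$ preserves lists. A \emph{run} is a maximal increasing factor of a list. Each block of a live letter lies in one run. The next lemma is the analogue of the invariance of standardization in \cite[\S~6]{CM}.

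\begin{lemma}
\label{lem:lists}
If $i$ is active, the cells of each $i$-chain form an increasing factor of a list. If both twins are active, so do all the cells of levels $n-1$ and $n$. The lists and runs are constant on $\Gamma(w)$.
\end{lemma}

\begin{proof}
In type $D_n$ one may assume $i\neq n$, by applying $\tau$; if $i=n-1$, then level $n$ is not rising. So the letters of an $i$-chain are listed consecutively, and the first claim follows from Lemma~\ref{lem:active}. If both twins are active, then also $[n-1]\cup[n]<[\ov n]\cup[\ov{n-1}]$, which gives the second claim. Moving along an $i$-string does not change the set of cells of any $i$-chain, so it does not change the lists.
\end{proof}

A word is \emph{tight} if every run is a single block.

\section{Block moves and tight words}
\label{sec:blocks}

\subsection{Types $B_n$ and $C_n$}

Throughout this subsection, the type is $B_n$ or $C_n$. If $i$ is active at $s$, a \emph{block move} with label $i$ replaces $s$ by a word of its $i$-string in which at most one letter of each $i$-chain occurs. Block moves may merge blocks but never split them, so they preserve tightness. Let $S(w)$ be the set of words obtained from $w$ by zero or more block moves.

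Passing to an end of a string is a block move, and leaves the levels touched by that label pure. Two special cases will be used repeatedly.
\begin{itemize}
\item If two consecutive levels are pure and do not hold two blocks of the same sign, a \emph{shuffle} exchanges their contents, keeping signs.
\item If level $n$ is pure and $0$ does not occur, a \emph{flip} changes the sign of its contents.
\end{itemize}

The \emph{span} of a run in a word $s\in\Gamma(w)$ is the smallest interval of the alphabet containing the letters that its cells carry in $s$. Distinct runs have disjoint spans. Call $c\in\Gamma(w)$ a \emph{shadow} of $s$ if every cell carries in $c$ a letter from the span of its run in $s$, and every level that is not pure in $c$ has the same state in $c$ and $s$.

\begin{proposition}
\label{prop:shadow}
Every label active at $s$ is active at every shadow of $s$. Every $s\in\Gamma(w)$ has a shadow in $S(w)$. In particular, each live label is active at some word of $S(w)$.
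\end{proposition}

\begin{proof}
Let $i$ be active at $s$, and let $c$ be a shadow of $s$. The conditions on levels and on $0$ in Lemma~\ref{lem:active} hold in $c$. Suppose that $[x]_c<[y]_c$ fails for an arrow $x\to y$ of $i$. These two blocks then lie in different runs. As $x$ and $y$ are consecutive letters, one span in $s$ ends at $x$ and the next begins at $y$. So $[x]_s<[y]_s$ also fails, which is a contradiction. Hence $i$ is active at $c$.

The word $w$ is its own shadow. It therefore suffices to show that, for $s'$ in the $i$-string of $s$, a block move turns $c$ into a shadow of $s'$. Each $i$-chain is an interval of the alphabet, and its cells stay within it. So passing from $s$ to $s'$ changes neither whether a span meets a given $i$-chain, nor whether it contains a given letter outside the $i$-chains. For each $i$-chain $K$ with $[K]_c\neq\emptyset$, the set $[K]_c$ lies in one run. The span of that run in $s'$ thus meets $K$ in a non-empty set $J_K$. The aim is to move each $[K]_c$ to a letter of $J_K$.

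Let $i<n$. If at most one chain is occupied, or if the two letters can be chosen on different levels, then an end of the $i$-string of $c$ is a shadow of $s'$. Otherwise the two sets $J_K$ are singletons on the same level. Let $R$ and $R'$ be the runs belonging to the unbarred and the barred chain.
\begin{itemize}
\item If the level is $i$, then the span of $R$ ends at $i$ and that of $R'$ begins at $\ov i$. So $\max R\in[i]_{s'}$ and $\min R'\in[\ov i]_{s'}$. Level $i$ is rising in $s'$, whence $R<R'$.
\item If the level is $i+1$, then $\min R\in[i+1]_{s'}$ and $\max R'\in[\ov{i+1}]_{s'}$. Level $i+1$ is falling in $s'$, whence $R'<R$.
\end{itemize}
In either case, moving both sets $[K]_c$ to this level keeps $i$ active and gives the level the same state as in $s'$.

Let $i=n$. If $J_K$ contains $n$ or $\ov n$, pass to the corresponding end. Otherwise the span is $\{0\}$, so the run has a single cell, and moving this cell to $0$ is a block move.
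\end{proof}

\begin{lemma}
\label{lem:merge}
Let $[x]$ and $[y]$ be blocks of $s$ in the same run, such that no letter between $x$ and $y$ occurs. Suppose that $x$ lies on a pure level $j$.
\begin{enumerate}
\item If $y$ is $0$ or lies on a higher level, then block moves that do not change levels below $j$ merge the two blocks at the letter $x$, leaving level $j$ pure.
\item If $y$ lies on a lower level and has the sign of $x$, the same can be done without changing levels above $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $y$ have the sign of $x$ and lie on a level $h>j$. Suppose that level $h$ is rising. By Proposition~\ref{prop:shadow}, there is a sequence of block moves after which a label touching level $h$ is active; take a shortest one. It leaves level $h$ unchanged, so this label is $h$, and it uses neither $h-1$ nor $h$. Moves with labels less than $h-1$ affect only levels below $h$, so they can be omitted. Perform the remaining moves and pass to the end of the $h$-string at which $[y]$ keeps its letter. Level $h$ is now pure, and no lower level has changed.

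So assume that level $h$ is pure or falling. The levels strictly between $j$ and $h$ hold no block with the sign of $x$, so $[x]$ can be shuffled to level $h-1$. The label $h-1$ is then active, by Lemma~\ref{lem:active}. At one end of its string, the two blocks are merged on level $h-1$. Shuffle the merged block back to level $j$.

Part (2) is symmetric. If the level $h<j$ of $y$ is falling, it is first made pure using labels less than $h$. Then $[x]$ is shuffled to level $h+1$, merged with $[y]$, and shuffled back.

If $y$ has the opposite sign and lies on a level $h>j$, then level $h$ is pure, higher levels are empty, and $0$ does not occur. Shuffling $[y]$ to level $n$ and flipping it gives the first case. Finally, if $y=0$, shuffle $[x]$ to level $n$. The label $n$ is then active; merge the blocks and shuffle back.
\end{proof}

\begin{proposition}
\label{prop:tight}
The component $\Gamma(w)$ contains a tight word, and all its tight words lie in $S(w)$. Every word has a tight shadow.
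\end{proposition}

\begin{proof}
Take a word of $\Gamma(w)$ with as few blocks as possible, so that no sequence of block moves starting there merges blocks. Suppose that some run has two consecutive blocks $M$ and $N$. Apply block moves until a label touching the letter of $M$ is first active, and pass to an end of its string. Now $M$ is on a pure level. If $N$ has the opposite sign and is on a lower level, then the levels above $M$ are empty and $0$ does not occur; in that case shuffle $M$ to level $n$ and flip it. Lemma~\ref{lem:merge} now merges $M$ and $N$, which is a contradiction. So the chosen word is tight.

Proposition~\ref{prop:shadow}, applied to this word, gives tight shadows. The only shadow of a tight word is itself, so every tight word lies in $S(w)$.
\end{proof}

\begin{lemma}
\label{lem:gather}
Let $W$ be an interval of live levels, all pure in $s$. Suppose that the blocks of $s$ in $W$ lie in distinct runs and that both signs occur among them. Then $\Gamma(s)$ contains a tight word in which the levels of $W$ are pure and hold exactly these runs, with the same signs.
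\end{lemma}

\begin{proof}
Among the words of $\Gamma(s)$ satisfying the hypotheses with the same runs and signs, assume that $s$ has fewest blocks. Suppose that a block $[x]$ in $W$ is not a whole run. Then it has a neighbouring block $[y]$ in its run, and $y$ is outside $W$.

If $y$ is on a level below $W$, then it has the sign of $x$, since otherwise a block in $W$ would lie between them. In this case $[x]$ is the lowest block of its sign in $W$, and can be shuffled to the lowest level of $W$. Otherwise $[x]$ is the highest block of its sign in $W$, and can be shuffled to the highest level of $W$. Either way, Lemma~\ref{lem:merge} merges the two blocks without changing the other levels of $W$, contrary to minimality.

Thus the blocks in $W$ are whole runs. No other span meets $W$, since it would have to contain every letter of one sign in $W$, including an occupied one. So a tight shadow of $s$ coincides with $s$ on $W$.
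\end{proof}

\subsection{Type $D_n$}

Let $w$ be a word in type $D_n$. Its \emph{symplectic component} $\Gamma'(w)$ is the component, in type $C_n$, of $\tau(w)$ if level $n$ of $w$ is rising, and of $w$ otherwise.

\begin{lemma}
\label{lem:D}
Let $w$ be a word in type $D_n$.
\begin{enumerate}
\item If level $n$ is tangled, then $\Gamma(w)=\Gamma'(w)$. Otherwise, $\Gamma(w)\cup\tau\Gamma(w)$ and $\Gamma'(w)$ contain the same words whose level $n$ is not rising.
\item The tracks and lists of $\Gamma(w)$ are those of $\Gamma'(w)$, except that a track equal to $\{n,\ov n\}$ is discarded.
\item The component $\Gamma(w)$ contains a tight word.
\end{enumerate}
\end{lemma}

\begin{proof}
If level $n$ is tangled, the labels $n-1$ and $n$ are dead in both types, and all parts are clear. Assume it is not tangled.

The set $\Gamma(w)\cup\tau\Gamma(w)$ is generated by $\tau$ and the operators with labels less than $n$. A path enters or leaves the set of words with rising level $n$ only by $\tau$ in type $D_n$, and only by the label $n$ in type $C_n$. On that set the label $n-1$ is inactive. Smaller labels commute with $\tau$ and with the label $n$ of type $C_n$. So an excursion through that set can be replaced by its steps with labels at most $n-2$, possibly followed by a flip. Both sets in (1) are therefore generated from the same word by flips and by labels less than $n$. This proves (1).

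It follows that a label $i\leq n-2$ is live in $\Gamma(w)$ exactly when it is live in $\Gamma'(w)$, and that some twin is live in $\Gamma(w)$ exactly when $n-1$ is live in $\Gamma'(w)$. For (2), it remains to exclude the possibility that in $\Gamma'(w)$ the labels $n-2$ and $n$ are live and $n-1$ is dead. The label $n$ would then act independently of the others, so some word would be first in both its $(n-2)$-string and its $n$-string. This word contains neither $n-1$ nor $\ov n$, so $n-1$ is active at it, which is a contradiction.

In a tight word of $\Gamma'(w)$, level $n$ is not rising. Hence (3) follows from (1), (2), and Proposition~\ref{prop:tight}.
\end{proof}

\section{The poset of a connected component}
\label{sec:poset}

From now on, all three types are allowed.

\subsection{Recovering letters from the graph}

Write $u\approx v$ if $u$ and $v$ have the same weight and, for every product $g$ of operators, either $g(u)$ and $g(v)$ are both undefined, or both are defined and have the same active labels. Clearly $u\sim v$ implies $u\approx v$. Words related by $\approx$ have the same live letters, and the operators preserve $\approx$.

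\begin{lemma}
\label{lem:counts}
If $s\approx s'$ and adjacent labels $i,k$ are active at $s$, then each letter touched by $i$ occurs equally often in $s$ and $s'$.
\end{lemma}

\begin{proof}
The shared level is pure in both words, so the weight determines how often its letters occur. If $i$ has two chains, the numbers of $i$-tails and $i$-heads are the numbers of times that $\f_i$ and $\e_i$ can be applied. Subtraction gives the counts for the other two letters. If $i=n$ in type $B_n$, then $\f_n$ can be applied $2|s|_n+|s|_0$ times, and the parity of this number gives $|s|_0$.
\end{proof}

\begin{lemma}
\label{lem:access}
Let $u$ be highest-weight and let level $j$ be live. If a label touching level $j$ is active at $u$, then this level is pure. Otherwise there are a product $g$ of operators whose labels do not touch level $j$, and adjacent labels $i,k$ active at $g(u)$, such that $i$ has two chains and touches level $j$.
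\end{lemma}

\begin{proof}
In the first case, $u$ is the first word of the corresponding string. In the second, take a shortest $g$ such that a label $i$ touching level $j$ is active at $g(u)$. No label used by $g$ touches level $j$. The last label $k$ used changes the activity of $i$, so it is adjacent to $i$. Their shared level is not $j$, so $i$ touches two levels and has two chains.
\end{proof}

\begin{lemma}
\label{lem:content}
If $u$ is highest-weight and $u\approx v$, then each live letter occurs equally often in $u$ and $v$, and each live level has the same state in both.
\end{lemma}

\begin{proof}
The word $v$ is also highest-weight. In the first case of Lemma~\ref{lem:access}, level $j$ is pure in both words and the weight gives the counts. In the second, Lemma~\ref{lem:counts} gives equal counts in $g(u)$ and $g(v)$. The states are then equal because $i$ is active at both, and $g$ does not change level $j$. If $0$ is live, follow a path until the label $n$ is first active, and use parity as in Lemma~\ref{lem:counts}.
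\end{proof}

\begin{proposition}
\label{prop:approx}
The relations $\approx$ and $\sim$ coincide.
\end{proposition}

\begin{proof}
Suppose that $s\approx s'$ and that these words lie in one component. Choose $g$ with $g(s)$ highest-weight. Then $g(s)$ and $g(s')$ have the same lists and the same dead letters in the same positions. By Lemma~\ref{lem:content}, they are equal. The operators are injective, so $s=s'$.

Now let $u\approx v$. If $g(u)=h(u)$, then $g(v)\approx h(v)$, and so $g(v)=h(v)$. The converse holds by symmetry. Thus $g(u)\mapsto g(v)$ is a well-defined bijection $\Gamma(u)\to\Gamma(v)$, and it preserves weights, edges, and loops.
\end{proof}

\subsection{Probes}

Let $i,k$ be adjacent labels, both active at $s$, where $i$ has two chains. Let $X$ be the set of cells of the $i$-chain whose head is in the shared level. Let $Y$ be the set of cells of the other $i$-chain, whose tail is in the shared level. The shared level holds $Y$ in the first word of the $i$-string, and $X$ in the last.

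\begin{lemma}
\label{lem:end}
In this situation, at least one of the following holds:
\begin{enumerate}
\item all cells of $Y$ carry $i$-heads in $s$, and $k$ is active at the last word of the $i$-string;
\item all cells of $X$ carry $i$-tails in $s$, and $k$ is active at the first word of the $i$-string.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ and $H$ be the sets of positions of the $k$-tails and $k$-heads outside the shared level. They are constant along the $i$-string, and $t\leq h$ for all $t\in T$ and $h\in H$. So $k$ is active at the last word exactly when $X<H$, and at the first word exactly when $T<Y$.

Suppose that some cell of $X$ carries an $i$-head in $s$. Then so does $\max X$, and this letter is a $k$-tail, so $X<H$. As the shared level is pure, (1) holds. Symmetrically, (2) holds if some cell of $Y$ carries an $i$-tail.

Otherwise the first halves of (1) and (2) both hold, and $X<Y$. If both second halves failed, then $\min H<\max X<\min Y<\max T$, which is impossible.
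\end{proof}

\begin{definition}
The triple $(s,i,k)$ is a \emph{probe} if, in addition, $X$ and $Y$ are non-empty and $s$ is an end of its $i$-string. If $s$ is the last word, the probe \emph{compares} $\min Y$ with each cell of $X$. If $s$ is the first word, it \emph{compares} $\max X$ with each cell of $Y$.

The poset $\Pi(w)$ is the set of cells of $w$ with the partial order generated by the following relations: $p$ precedes $q$ whenever $p<q$ and the two cells are either consecutive in a list or compared by a probe in $\Gamma(w)$.
\end{definition}

This poset depends only on $\Gamma(w)$, and each run is totally ordered in it. The relations from a list alone give a ribbon poset, as in type $A$. A \emph{reading} of $w$ is a word obtained by writing the letters that $w$ carries on its cells in the order of a linear extension of $\Pi(w)$.

\subsection{Classes of highest-weight words}

Fix words $u,v$ of equal weight, and a bijection $\theta$ from the cells of $u$ to the positions of $v$ carrying letters that are live for $u$. Let $s\in\Gamma(u)$ and $s'\in\Gamma(v)$. Say that $s$ and $s'$ \emph{agree} on a set of letters if $\theta$ restricts to an increasing bijection $[x]_s\to[x]_{s'}$ for each $x$ in the set, and each level in the set has the same state in both words. For the letters touched by a label active at both words, the second condition follows from the first.

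Let $F$ be a set of pairwise non-overlapping labels, each with two chains. Say that $s$ and $s'$ are \emph{linked by $F$} if:
\begin{itemize}
\item they have the same weight;
\item each $i\in F$ is active at both, and $\theta([K]_s)=[K]_{s'}$ for both $i$-chains $K$;
\item they agree on the letters that are live for $u$ and not touched by a label in $F$.
\end{itemize}
For $i\in F$, the two words then have the same number of $i$-tails and the same number of $i$-heads.

\begin{lemma}
\label{lem:link}
Let $s,s'$ be linked by $F$, and let $k$ be active at both. Suppose that they agree on the letters touched by each $i\in F$ that overlaps $k$. Then $\theta([K]_s)=[K]_{s'}$ for each $k$-chain $K$, and if $k$ has two chains, the words are linked by a set containing $k$. Moreover, $\e_k$ is defined on $s$ exactly when it is defined on $s'$, and the resulting words are linked. The same holds for $\f_k$.
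\end{lemma}

\begin{proof}
The labels overlapping $k$ can be removed from $F$. If $k$ has two chains, it can then be added to $F$, and this set links corresponding words all along the two $k$-strings. If $k$ has one chain $K$, the words agree on $K$. As $k$ is active at both, $\theta$ is increasing on $[K]_s$, so agreement persists along the strings.
\end{proof}

\begin{proposition}
\label{prop:necessary}
Let $u$ be highest-weight and $u\sim v$. Deleting the dead letters from $v$ yields a reading of $u$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:content}, there is a unique $\theta$ for which $u$ and $v$ agree on all live letters, and it maps lists to lists. It must be shown that $\theta$ preserves the generating relations of $\Pi(u)$.

First, $s=g(u)$ and $s'=g(v)$ are linked whenever they are defined, by induction on $g$. Indeed, suppose they are linked by $F$, and let $k$ be active at $s$, hence at $s'$. Let $i\in F$ overlap $k$. Since $\theta$ maps lists to lists, Lemma~\ref{lem:lists} shows that it is increasing on the cells of each $i$-chain. If $i$ is adjacent to $k$, Lemma~\ref{lem:counts} therefore gives agreement on the letters touched by $i$. If $i$ is the twin of $k$, then $\theta$ is increasing on the cells of both chains together, and equality of the numbers of tails gives agreement. So Lemma~\ref{lem:link} completes the induction. It also gives the following:
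\begin{equation}
\label{eq:chains}
\begin{gathered}
\text{if $k$ is active at $g(u)$ and $K$ is a $k$-chain,}\\
\text{then $\theta$ maps $[K]_{g(u)}$ increasingly onto $[K]_{g(v)}$.}
\end{gathered}
\end{equation}

Let $R$ be a run. By Proposition~\ref{prop:tight} and Lemma~\ref{lem:D}, it is a block $[x]$ in some word of $\Gamma(u)$. Continue from there until a label touching $x$ is first active. By \eqref{eq:chains}, $\theta$ is increasing on $R$. The same argument applies to $\theta^{-1}$. So $\theta$ maps runs onto runs, and preserves the order of any two consecutive entries of a list.

Let $(s,i,k)$ be a probe, where $s=g(u)$ is the last word of its $i$-string. By \eqref{eq:chains}, $(g(v),i,k)$ is a probe with sets $\theta(X)$ and $\theta(Y)$. Let $r$ be the number of cells of $X$ less than $\min Y$, and let $r'$ be the corresponding number for $g(v)$. In passing from $s$ to $\e_i^{\,r}(s)$, the shared level only loses cells, so $k$ stays active. By Lemma~\ref{lem:counts}, all $r$ of the $i$-tails of $\e_i^{\,r}(g(v))$ lie in $\theta(X)$. Thus $r\leq r'$, and $r=r'$ by symmetry. Since $\theta$ is increasing on $X$ and on $Y$, it preserves the order of every pair compared by the probe. For a probe at a first word, count the cells of $Y$ greater than $\max X$ and use $\f_i$ instead.
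\end{proof}

\begin{proposition}
\label{prop:sufficient}
Let $u$ be highest-weight. Suppose that $v$ has the same weight as $u$, that every letter dead for $u$ is dead for $v$, and that deleting these letters from $v$ yields a reading of $u$. Then $u\sim v$. Moreover, $g(u)$ and $g(v)$ are always linked with respect to the bijection $\theta$ given by the reading, and the linking set can be chosen to contain any given active label with two chains.
\end{proposition}

\begin{proof}
The map $\theta$ preserves letters and the relations of $\Pi(u)$. In particular, it is increasing on runs.

Let level $j$ be live and not pure in $u$, and take $g,i,k$ as in Lemma~\ref{lem:access}. Apply Lemma~\ref{lem:end} to $g(u)$. In case (1), the $i$-tails form an initial segment of $X$ lying before $\min Y$, and a probe compares each of them with $\min Y$. So every $i$-tail precedes every $i$-head in $\Pi(u)$. The same follows in case (2). Level $j$ consists of an $i$-tail and an $i$-head and is unchanged by $g$, so it has the same state in $u$ and $v$. Thus $u$ and $v$ are linked by $\emptyset$.

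Next, note that if $t\in\Gamma(u)$ and $t'\in\Gamma(v)$ agree on the letters touched by $k$, and these letters are live for $u$, then $k$ is active at both words or at neither. Indeed, the conditions on levels and on $0$ in Lemma~\ref{lem:active} are the same for both. Suppose that they hold, and let $x\to y$ be an arrow of $k$ with both letters occurring. Then $\max[x]_t$ and $\min[y]_t$ are consecutive in a list, so $\theta$ preserves their order.

Now let $s,s'$ be linked by $F$, and let $k\notin F$ be active at one of them. By the hypothesis on dead letters, the letters touched by $k$ are live for $u$. For each $i\in F$ overlapping $k$, in turn, move both words to corresponding ends of their $i$-strings. If $i$ is adjacent to $k$, choose the end by applying Lemma~\ref{lem:end} to the word at which $k$ is known to be active. If $i$ is the twin of $k$, choose either end. The resulting words $t,t'$ agree on the letters touched by $k$, and $k$ is active at one of them. So it is active at both.

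It follows that $s$ and $s'$ themselves agree on the letters touched by each such $i$. This is clear if an $i$-chain is unoccupied. If $i$ is the twin of $k$, then both twins are active at $t$, so all the cells concerned lie in one run and agreement follows from the equality of the numbers of tails. Otherwise $(t,i,k)$ is a probe. Suppose that case (1) of Lemma~\ref{lem:end} was used. Then $\theta$ preserves the number $r$ of cells of $X$ less than $\min Y$, and the common number $a$ of $i$-tails in $s$ and $s'$ is at most $r$. So the tails occupy the first $a$ cells of $X$ in $s$, and the first $a$ cells of $\theta(X)$ in $s'$, as required. Case (2) is symmetric.

Hence $s$ and $s'$ agree on the letters touched by $k$, so $k$ is active at both, and Lemma~\ref{lem:link} applies. It also applies to each $k\in F$. Induction on $g$ now gives the statements about linking and shows that $u\approx v$. By Proposition~\ref{prop:approx}, $u\sim v$.
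\end{proof}

\section{The quasi-crystal graph and the $\Ps$-symbol}
\label{sec:main}

Let $w^\circ$ be obtained from $w$ by deleting its dead letters. For each dead level $j$, let $a$ be the $j$-th component of the weight of $w$, and form the word $j\,\ov j\,j\,\ov j$ followed by $a$ letters $j$ if $a\geq0$, or by $-a$ letters $\ov j$ if $a<0$. Let $d(w)$ be the product of these words in increasing order of $j$, followed by $00$ if $0$ is dead.

The letters of $d(w)$ are dead in every word ending in $d(w)$. Consequently, $s\mapsto s^\circ d(w)$ is an isomorphism from $\Gamma(w)$ to $\Gamma(w^\circ d(w))$: labels touching a dead letter are inactive on both sides, and the other labels act on the same subsequences. Thus
\begin{equation}
\label{eq:reduce}
w\sim w^\circ d(w).
\end{equation}
Call $w$ \emph{reduced} if $w=w^\circ d(w)$. The word $w^\circ d(w)$ is reduced, and so is every word in its component.

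Starting from $w$, repeatedly take the least $i$ for which $\e_i$ is defined and apply $\e_i$ as often as possible. This process ends at a highest-weight word $\hat w$. Let $\rho(w)$ be the sequence of labels and exponents used. Each step is a substitution that moves at least one block of $w$ backwards in the alphabet and moves none forwards. Hence $\rho(w)$ has length $O(n^2)$.

\begin{definition}
The \emph{$\Ps$-symbol} $\Ps(w)$ consists of $\rho(w)$, $d(w)$, and the isomorphism class of the poset $\Pi(w)$ with each cell labelled by its letter in $\hat w$.
\end{definition}

Cells with the same letter are totally ordered. So each cell has a canonical name, as the $r$-th cell with letter $x$, and two labelled posets are isomorphic exactly when they are equal under this naming.

\begin{definition}
Let $w$ be reduced, and let $p$ and $p+1$ be cells that are incomparable in $\Pi(w)$. The \emph{elementary move} at $p$ is as follows. If $w_p$ is an $i$-tail and $w_{p+1}$ is an $i$-head for some active label $i$, replace them by the other $i$-tail and the other $i$-head. Otherwise, interchange them.
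\end{definition}

In the first case, Lemma~\ref{lem:lists} shows that the two letters lie on different chains and that $i$ is unique. For $i<n$, the move exchanges the factors $i\,\ov i$ and $\ov{i+1}\,(i+1)$.

\begin{theorem}
\label{thm:main}
In each of the types $B_n$, $C_n$, and $D_n$, the following are equivalent for all words $u,v$:
\begin{enumerate}
\item $u^\circ d(u)$ can be transformed into $v^\circ d(v)$ by elementary moves;
\item $\Ps(u)=\Ps(v)$;
\item $u\sim v$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose $u\sim v$. Then $\rho(u)=\rho(v)$, $d(u)=d(v)$, and $\hat u\sim\hat v$. By Proposition~\ref{prop:necessary}, every member of $\{z^\circ:z\sim\hat u\}$ is a reading of $\hat u$. Conversely, for every reading $y$ of $\hat u$, Proposition~\ref{prop:sufficient} gives $y\,d(u)\sim\hat u$. The same holds for $\hat v$, so $\hat u$ and $\hat v$ have the same readings. A finite partial order is the intersection of its linear extensions, so the labelled posets are equal under the canonical naming. Hence $\Ps(u)=\Ps(v)$.

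Suppose $\Ps(u)=\Ps(v)$. Then $\hat u$ and $\hat v$ have the same weight and the same dead letters, and $\hat v^\circ$ is a reading of $\hat u$. So $\hat u\sim\hat v$ by Proposition~\ref{prop:sufficient}. Reversing the common sequence $\rho$ gives $u\sim v$.

It remains to treat (1). Let $w=g(\hat w)$ be reduced, and let $p,p+1$ be incomparable cells. Let $z$ be obtained from $\hat w$ by interchanging the letters in these positions. By Proposition~\ref{prop:sufficient}, $w\sim g(z)$, and these words are linked by some $F$, with $\theta$ the transposition of $p$ and $p+1$.

If $w_p$ is a tail and $w_{p+1}$ a head of an active label $i$, take $i\in F$. In $g(z)$, the $i$-tails occupy the same positions as in $w$, but $p$ and $p+1$ have exchanged chains. Otherwise, for each $i\in F$, the images under $\theta$ of the $i$-tails still precede those of the $i$-heads, so $w$ and $g(z)$ agree on all live letters. In both cases, $g(z)$ is the result of the elementary move at $p$.

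With \eqref{eq:reduce}, this shows that (1) implies (3). Conversely, any two linear extensions of a finite poset are connected by interchanges of consecutive incomparable elements. If $u\sim v$ are reduced, apply this to the readings $\hat u^\circ$ and $\hat v^\circ$. All the intermediate words, followed by $d(u)$, lie in the class of $\hat u$, and so have the same labelled poset. Reversing $\rho(u)$ turns the interchanges into elementary moves from $u$ to $v$.
\end{proof}

In particular, the relations \eqref{eq:reduce} and the elementary moves form an infinite presentation of the hypoplactic monoid. In type $C_n$, no finite presentation exists \cite[\S~9]{CGM}.

\section{Computing the $\Ps$-symbol}
\label{sec:computing}

The definition of $\Pi(w)$ refers to probes anywhere in $\Gamma(w)$. This section shows that only the tight words need be inspected.

\begin{theorem}
\label{thm:rules}
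In types $B_n$ and $C_n$, the pairs of cells in distinct runs that are compared by probes are exactly those given by the following rules, applied to the tight words of $S(w)$.
\begin{itemize}
\item[R1.] If three consecutive pure levels hold exactly two runs, of opposite signs, compare every cell of one with every cell of the other.
\item[R2.] If three consecutive pure levels hold a run $Q$ of one sign and runs $R,R'$ of the other, with $R$ listed first, compare $\max R$ and $\min R'$ with every cell of $Q$.
\item[R3.] If levels $n-1$ and $n$ are pure and hold consecutive runs $R,R'$ of opposite signs, with $R$ listed first, compare $\min R'$ with every cell of $R$, and $\max R$ with every cell of $R'$.
\end{itemize}
In type $D_n$, they are those given by rules R1 and R2, applied to the tight words of the symplectic component.
\end{theorem}

\begin{proof}
Work first in type $B_n$ or $C_n$. It will be shown that R1 and R2 correspond to the probes with both labels less than $n$, and R3 to the others.

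Suppose that three consecutive levels are pure, that the middle one holds a block $M$, and that the outer ones hold sets $N$ and $N'$, in either order, with the sign opposite to $M$. Here $N'$ may be empty. Both labels touching the middle level are active, and the word is an end of both strings. By definition, the probe whose string moves $N$ compares each cell of $M$ with the end of $N$ facing $N'$ in the list. That is, it uses $\min N$ if the letter for $N'$ precedes that for $N$, and $\max N$ otherwise.

For R2, shuffle $Q$ into the middle and apply this observation twice. For R1, let the runs be $Q$ and $R$, and let $r\in R$. Shuffle the empty level next to $R$, and move along a string to split $R$ into $N'=\{p\in R:p<r\}$ and $N=\{p\in R:p\geq r\}$. Shuffling $Q$ into the middle gives a probe comparing $r$ with all of $Q$. For R3, both ends of the $(n-1)$-string are probes with $k=n$, and they make the stated comparisons.

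Conversely, let $(s,i,k)$ be a probe. Let $M$ be whichever of $X,Y$ lies on the shared level, let $N$ be the other, and suppose that they are in distinct runs. Pass to the end of the $k$-string at which $M$ keeps its letter. This can only enlarge the block $M$.

If $k=n$, then $i=n-1$, levels $n-1$ and $n$ are pure, and $0$ does not occur. The blocks $M$ and $N$ are consecutive in the list, and the probe used the end of $N$ facing $M$, which is an end of its run. Lemma~\ref{lem:gather} gives a tight word to which R3 applies and yields these comparisons.

If $k<n$, the three levels are now pure and hold $N,M,N'$ as above. There are three cases.
\begin{itemize}
\item Suppose that $N'$ is a block in a third run. The end of $N$ facing $N'$ is then an end of its run. Lemma~\ref{lem:gather} and R2 give the comparisons.
\item Suppose that $N'$ is empty or lies in the run of $N$. After merging $N'$ with $N$, Lemma~\ref{lem:gather} and R1 give the comparisons.
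\item Suppose that $N'$ is a block in the run of $M$. Since $N$ does not lie between them in the list, $N'$ is on the highest of the three levels. So all cells on levels above $M$, and any cell carrying $0$, belong to the run of $M$. Merge them all into $M$ by Lemma~\ref{lem:merge}(1). This gives the previous case.
\end{itemize}
All the tight words obtained lie in $S(w)$, by Proposition~\ref{prop:tight}.

In type $D_n$, the map $\tau$ turns a probe involving the label $n$ into one involving $n-1$, with the same comparisons. Probes with labels at most $n-2$ do not depend on level $n$. By Lemma~\ref{lem:D}, the comparisons are therefore those made by the probes of $\Gamma'(w)$ with both labels less than $n$.
\end{proof}

\begin{corollary}
\label{cor:time}
The $\Ps$-symbol of a word of length $m$ can be computed in $O(n^2m)+16^n n^{O(1)}$ steps, counting operations on positions at unit cost. Hence each hypoplactic monoid of type $B_n$, $C_n$, or $D_n$ has word problem solvable in linear time.
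\end{corollary}

\begin{proof}
In type $D_n$, use the symplectic component to find the live letters and the comparisons. In the other types, each word of $S(w)$ is the image of $w$ under a weakly increasing map of the alphabet. So
\[
|S(w)|\leq\binom{4n+1}{2n+1}\leq16^n.
\]
Whether a label is active at such an image depends only on the map and on the first and last position of each letter in $w$. After one scan of $w$, the set $S(w)$ can thus be searched in $16^n n^{O(1)}$ steps. By Propositions~\ref{prop:shadow} and~\ref{prop:tight}, this finds the live letters, the runs, the tight words, and the applicable rules. The sequence $\rho(w)$ is found from the same data and the sizes of the blocks.

There are at most $2n+1$ runs. For each pair of runs under R1, merge them and keep only the relations between consecutive cells. Rules R2 and R3 compare $O(n)$ cells with at most $m$ cells each. So $\Pi(w)$ is generated by $O(nm)$ relations. Processing cells from right to left, compute for each cell and each letter $x$ the least cell above it that carries $x$ in $\hat w$. This costs $O(n)$ steps per relation, and the resulting table, with canonical names, determines the labelled poset. Theorem~\ref{thm:main} reduces the word problem to comparing these outputs.
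\end{proof}

\begin{question}
Can $u\sim v$ be decided in time polynomial in both the rank and the lengths of the words?
\end{question}

\section{Applications}
\label{sec:applications}

\subsection{Sizes of classes}

In type $A$, the size of a class depends only on the shape of the quasi-ribbon tableau \cite[\S~8.1]{CM}. In the other classical types, the poset takes the place of the shape.

\begin{proposition}
\label{prop:size}
If some letter is dead for $w$, the class of $w$ is infinite. Otherwise its size is the number of linear extensions of $\Pi(w)$.
\end{proposition}

\begin{proof}
If level $j$ is dead, appending any power of $j\,\ov j$ to $w^\circ d(w)$ does not change its class. The same holds for powers of $0$ if $0$ is dead. If no letter is dead, then Propositions~\ref{prop:necessary} and~\ref{prop:sufficient} show that the class of $\hat w$ is its set of readings. Distinct linear extensions give distinct readings, and the operators in $\rho(w)$ map the class of $w$ bijectively onto that of $\hat w$.
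\end{proof}

\subsection{Unbarred words}

Let $w\in\{1,\ldots,n\}^*$. In types $B_n$ and $C_n$, the contents of level $n$ can be flipped and then shuffled down through every level, so all letters are live. By Lemma~\ref{lem:D}, the same is true in type $D_n$. The only list is the inverse of the standardization of $w$. Its runs $R_1,\ldots,R_r$, where $r\leq n$, correspond to the rows of the quasi-ribbon tableau of $w$.

\begin{theorem}
\label{thm:unbarred}
If $r<n$, then $w$ is alone in its class. If $r=n$, the comparisons defining $\Pi(w)$ are as follows.
\begin{enumerate}
\item For $a<n$, the cells $\max R_a$ and $\min R_{a+1}$ are compared with all cells outside $R_a\cup R_{a+1}$. In types $B_n$ and $C_n$, each is compared with all cells outside its own run.
\item For $a<b$, rule R1 applies to $R_a$ and $R_b$ if and only if one of the following holds:
\begin{enumerate}
\item $R_{a'}<R_{b'}$ for some $a'<a$ and $b'>b$;
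\item $R_{b'}<R_{a'}$ for some $a<a'<b'<b$;
\item the type is $B_n$ and $|R_c|=1$ for some $a<c<b$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rules}, it suffices to determine when the rules apply in types $B_n$ and $C_n$. Merging and shuffling lead from $w$ to the tight word $t$ with $[a]=R_a$ for $a\leq r$. Flips and shuffles then give every arrangement of the runs on distinct levels that respects their order in the list.

If $r<n$, any two runs can thus be placed side by side, with opposite signs, next to an empty level. So $\Pi(w)$ is totally ordered, and Proposition~\ref{prop:size} applies.

Let $r=n$. The same arrangements give (1). For the sufficiency in (2), place $R_a$ and $R_b$ side by side with opposite signs. In case (a), also place $R_{a'}$ and $R_{b'}$ side by side lower down, and combine them into a rising level; this empties the level above them. In case (b), place them side by side higher up with opposite signs, and combine them into a falling level; this empties the level below them. In case (c), place $R_c$ on level $n$ and move it to $0$. In each case the empty level can be shuffled next to $R_a$ and $R_b$.

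For necessity, every word of $S(t)$ has the following two properties.
\begin{itemize}
\item For $j<n$, if levels $1,\ldots,j$ hold more than $j$ runs, then these include an unbarred run $R$ and a barred run $R'$ with $R<R'$.
\item For $2\leq j\leq n+1$, if levels $j,\ldots,n$ and the letter $0$ hold more than $n-j+1$ runs, then these include runs $R_{b'}<R_{a'}$ with $a'<b'$, or the type is $B_n$ and they include a singleton.
\end{itemize}
Both hold vacuously in $t$. In the first, the runs concerned and their signs change only under a move with label $j$. After such a move, either level $j$ is rising and supplies the pair, or it is pure and the statement for $j-1$ applies. The second is immediate for $j=n+1$. For $j\leq n$, the runs concerned change only under a move with label $j-1$, after which either level $j$ is falling or the statement for $j+1$ applies.

If R1 applies to $R_a$ and $R_b$, the remaining $n-2$ runs occupy $n-3$ levels and possibly $0$. So one of the two hypotheses holds, below or above the three levels concerned. The first gives (a), and the second gives (b) or (c).
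\end{proof}

For example, in type $C_3$ let $w=32\,y\,21$, where $y\in\{1,2,3\}^*$. This word is highest-weight, with runs $[1]$, $[2]$, and $[3]$. Rule R1 never applies, and the four displayed letters are comparable with all the others. So the class of $w$ consists of the words $32\,y'\,21$ in which $y'$ is a rearrangement of $y$.

\begin{corollary}
\label{cor:free}
In types $B_n$, $C_n$, and $D_n$, the letters $1,\ldots,n-1$ generate a free submonoid of rank $n-1$.
\end{corollary}

\begin{proof}
A word over these letters has fewer than $n$ runs.
\end{proof}

\subsection{Growth}

Up to a polynomial factor, this free submonoid accounts for all of the growth. Let $\gamma(m)$ be the number of classes containing a word of length at most $m$.

\begin{theorem}
In each of the types $B_n$, $C_n$, and $D_n$, there is a polynomial $p$ such that
\[
(n-1)^m\leq\gamma(m)\leq p(m)(n-1)^m.
\]
In particular, $\lim_{m\to\infty}\gamma(m)^{1/m}=n-1$.
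\end{theorem}

\begin{proof}
The lower bound is given by Corollary~\ref{cor:free}. Let $w$ have length at most $m$.

Suppose that rule R1 never applies. Then $\Ps(w)$ is determined by $\rho(w)$, $d(w)$, the letter counts and level states of $\hat w$, the lengths of the runs, the applicable rules, and the number of cells of each run that precede each end of each other run. For fixed $n$, these data take polynomially many values.

Otherwise $\Gamma(w)$ contains a tight word $t$ with an empty level. A word of $\Gamma(t)$ is determined by its letter counts and the state of level $n$, since the lists are fixed. So $\Gamma(t)$ has polynomially many words, and their classes are determined by the class of $t$. By \eqref{eq:reduce}, it suffices to count the possibilities for $t^\circ$.

There are polynomially many choices for the length of $t^\circ$ and for the first and last position of each letter. Any other position $q$ carries a letter $x$ with $\min[x]<q<\max[x]$. This letter is not $0$. Each level supplies at most one such letter, because live levels are not tangled, and the empty level supplies none. So there are at most $n-1$ choices at each such position.
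\end{proof}

\end{document}
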